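\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\usepackage[colorlinks=true, linkcolor=black, urlcolor=blue, citecolor=black]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title[A direct proof of the converse of DML]{A direct proof of the converse of the dynamical Mordell--Lang conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Nam showed that any finite union of arithmetic progressions and $p$-sets is the return set of an orbit to a closed subvariety of a split torus over $\overline{\F_p}(t)$. We give a short, self-contained proof. A single construction handles coefficients of every size, so neither the realization theorem of Corvaja, Ghioca, Scanlon and Zannier for small coefficients nor an inductive reduction to it is needed.
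\end{abstract}
\maketitle

\section{Introduction} \label{Sec1}

Fix a prime $p$, and write $\N=\{1,2,\ldots\}$ and $\N_0=\{0,1,2,\ldots\}$. The sets $a+b\N_0$ with $a,b\in\N_0$, singletons included, are called \textit{arithmetic progressions}. Varieties are allowed to be reducible, and an \textit{endomorphism} of a variety is any morphism from it to itself.

Given a quasi-projective variety $X$ over a field $K$, an endomorphism $\Phi$, a point $\alpha\in X(K)$ and a closed subvariety $V$, the \textit{return set} is $\{n\in\N_0:\Phi^n(\alpha)\in V(K)\}$. According to the \textit{dynamical Mordell--Lang conjecture} \cite[Conjecture 1.7]{GT09}, return sets in characteristic $0$ are finite unions of arithmetic progressions. In characteristic $p$, the Frobenius map produces other sets.

\begin{exmp}
(Lech; see \cite[Example 1.3]{Der07}) Over $\F_p(t)$, the orbit of $(1,1)\in\G_m^2$ under $(x,y)\mapsto(tx,(1+t)y)$ meets the line $y=1+x$ exactly at the times $1,p,p^2,\ldots$.
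\end{exmp}

A $p$\textit{-set} is a subset of $\N_0$ that can be written as
\begin{equation} \label{eq:pset}
\Bigl\{\sum_{j=1}^m c_jp^{k_jn_j}: n_1,\ldots,n_m\in\N_0\Bigr\}
\qquad (m\in\N,\ c_j\in\Q,\ k_j\in\N_0).
\end{equation}
Ghioca and Scanlon \cite[Conjecture 13.2.0.1]{BGT16} conjectured that return sets in characteristic $p$ are finite unions of arithmetic progressions and $p$-sets. Xie and Yang \cite{XY24} have since found return sets of a more complicated form. Our subject is the converse question, whether all of these finite unions occur.

Following \cite{LN24}, a $K$\textit{-DML set over split torus} is a return set for which $X$ is a power of $\G_m$ and all the data are defined over $K$. For a power $q$ of $p$ and $c_1,\ldots,c_m\in\N$, put
$$
B(q;c_1,\ldots,c_m):=\Bigl\{\sum_{j=1}^m c_jq^{n_j}: n_1,\ldots,n_m\in\N_0\Bigr\}.
$$
The question was answered first for small coefficients and then in general.

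\begin{thm} \label{thm:CGSZ}
(Corvaja--Ghioca--Scanlon--Zannier \cite[Theorem 1.4]{CGSZ21}; see \cite[Theorem 1.5]{LN24} for this form) When $c_1+\cdots+c_m<q/2$, the set $B(q;c_1,\ldots,c_m)$ is an $\F_q(t)$-DML set over split torus.
\end{thm}

\begin{thm} \label{thm:LN}
(Lee--Nam \cite[Theorem 1.6]{LN24}) All finite unions of arithmetic progressions and $p$-sets are $\overline{\F_p}(t)$-DML sets over split torus.
\end{thm}

Lee and Nam deduce Theorem \ref{thm:LN} from Theorem \ref{thm:CGSZ}. To make the coefficients small, they pass to a large power of $q$, find a long gap among the residues of the exponents, and rotate these residues. The rotation is justified by an induction on $m$, together with constructions that dilate and translate return sets.

We prove the following slightly more precise statement without Theorem \ref{thm:CGSZ} and without those steps. Taking $K=\overline{\F_p}(t)$ gives Theorem \ref{thm:LN}.

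\begin{thm} \label{mainthm}
Let $S$ be a finite union of arithmetic progressions and $p$-sets. Choose $k\in\N$ divisible by all the nonzero $k_j$ in the expressions \eqref{eq:pset} for these $p$-sets, and put $q=p^k$. Then $S$ is a $K$-DML set over split torus for every field $K\supseteq\F_q(t)$.
\end{thm}

In particular, the field does not depend on the coefficients $c_j$. The proof tests the identity
$$
f(t)^n=f(y_1)^{c_1}\cdots f(y_m)^{c_m}
$$
on \textit{all} polynomials $f\in\F_q[x]$ up to a fixed degree. The rule $f(z)^q=f(z^q)$ acts on such products as carrying acts on digits in base $q$. Once all carries are made, a dimension count shows that the two sides have the same factors, so each $y_j$ is a Frobenius power of $t$.

Several ingredients have earlier sources. Lemmas \ref{lem:union} and \ref{lem:ap}, and the normalization that opens the proof of Lemma \ref{lem:split}, come from \cite[Section 2]{LN24}; we include their short proofs. Taking a weighted product of copies of a curve as the target variety follows \cite[Section 4]{CGSZ21}. Derksen \cite[Section 3]{Der07} used large families of polynomials over $\F_q$ to build linear recurrences whose zero sets contain a given $p$-set. He also used the alternating sum of Lemma \ref{lem:digits}, with independent variables in place of our powers of $t$. Isolating an extreme term of such a sum goes back to Carlitz's work on power sums (see \cite{She98}). Finally, Lemma \ref{lem:indep} is a finite form of the digit principle \cite{Con00}.

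\subsection{Organization}
Section \ref{Sec2} reduces Theorem \ref{mainthm} to recognizing those elements of $B(q;c_1,\ldots,c_m)$ that are divisible by a fixed power of $q$. Section \ref{Sec3} constructs a variety that recognizes them.

\bigskip
\section{Reduction of the main theorem} \label{Sec2}

Let $q=p^k$ and $K$ be as in Theorem \ref{mainthm}. For brevity, call a set \textit{realizable} if it is a $K$-DML set over split torus.

\begin{lem} \label{lem:union}
The union and the intersection of two realizable sets are realizable.
\end{lem}

\begin{proof}
Run the two systems side by side on $X_1\times X_2$. Use the target $(V_1\times X_2)\cup(X_1\times V_2)$ for the union and $V_1\times V_2$ for the intersection.
\end{proof}

\begin{lem} \label{lem:ap}
Arithmetic progressions and the empty set are realizable.
\end{lem}

\begin{proof}
For $\{a\}$, take $x\mapsto tx$ on $\G_m$ with $\alpha=1$ and $V=\{t^a\}$. The empty set is $\{0\}\cap\{1\}$. For $a+b\N_0$ with $b\ge1$, let $\sigma$ be the self-map of $I=\{0,\ldots,a+b-1\}$ that sends the last element to $a$ and every other $i$ to $i+1$. Let $\epsilon_i\in\G_m^I(K)$ have entry $t$ in position $i$ and $1$ elsewhere. The endomorphism given by $\Phi(x)_j=\prod_{\sigma(i)=j}x_i$ sends $\epsilon_i$ to $\epsilon_{\sigma(i)}$. Hence $\Phi^n(\epsilon_0)=\epsilon_a$ exactly when $n\in a+b\N_0$.
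\end{proof}

\begin{lem} \label{lem:split}
A $p$-set $S$ whose nonzero $k_j$ divide $k$ is the union of a finite set and finitely many sets
\begin{equation} \label{eq:piece}
\bigl\{n\in\N_0: dn-a\in B(q;c_1,\ldots,c_m)\cap q^C\N\bigr\},
\end{equation}
where $a\in\Z$ and $d,m,c_1,\ldots,c_m,C\in\N$ satisfy $c_1+\cdots+c_m\le C$.
\end{lem}

\begin{proof}
In \eqref{eq:pset}, the terms with $k_j=0$ or $c_j=0$ are constant. The others have $c_j>0$, because $S$ is bounded below. We may assume that there is such a term, as otherwise $S$ is a singleton. In each nonconstant term, fix the residue of $n_j$ modulo $k/k_j$; this splits $S$ into finitely many sets. After clearing denominators and renaming, we may therefore assume that
$$
dS=c_0+B(q;c_1,\ldots,c_m)\qquad (c_0\in\Z,\ d,c_1,\ldots,c_m\in\N).
$$
Put $C=c_1+\cdots+c_m$. For $J\subseteq\{1,\ldots,m\}$, let $A_J$ be the finite set of numbers $c_0+\sum_{1\le j\le m,\, j\notin J}c_jq^{n_j}$ with $0\le n_j<C$. Then
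$$
dS=A_\emptyset\cup\bigcup_{J\ne\emptyset}\ \bigcup_{a\in A_J}\Bigl(a+\bigl(B(q;(c_j)_{j\in J})\cap q^C\N\bigr)\Bigr).
$$
The inclusion $\supseteq$ is immediate. For $\subseteq$, given $c_0+\sum_{j=1}^m c_jq^{n_j}$, take $J=\{j:n_j\ge C\}$.
\end{proof}

By these three lemmas, it suffices to realize the sets \eqref{eq:piece}.

\bigskip
\section{Proof of Theorem \ref{mainthm}} \label{Sec3}

Fix $c_1,\ldots,c_m,C\in\N$ with $c_1+\cdots+c_m\le C$. No relation between $C$ and $q$ is assumed.

\begin{thm} \label{thm:key}
There are a split torus $X$ over $K$, a closed subvariety $V\subseteq X$ and a point $\gamma\in X(K)$ such that, for every $n\in q^C\N$,
$$
\gamma^n\in V(K)\iff n\in B(q;c_1,\ldots,c_m).
$$
\end{thm}

This implies Theorem \ref{mainthm}. Indeed, $\Phi(v)=\gamma^dv$ and $\alpha=\gamma^{-a}$ realize $\{n\in\N_0:\gamma^{dn-a}\in V(K)\}$. The set \eqref{eq:piece} is the intersection of this set with $\{n\in\N_0:dn-a\in q^C\N\}$, which is empty or an arithmetic progression. So \eqref{eq:piece} is realizable by Lemmas \ref{lem:union} and \ref{lem:ap}.

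To prove Theorem \ref{thm:key}, let $\Kb$ be an algebraic closure of $K$ and put
$$
P:=\{f\in\F_q[x]:\deg f<2C\}.
$$
For $f\in P$, let $f(\infty)$ denote the coefficient of $x^{2C-1}$, and set $\infty^q=\infty$. For every $z\in\PP^1(\Kb)=\Kb\cup\{\infty\}$, the map $f\mapsto f(z)$ is then $\F_q$-linear, and
\begin{equation} \label{eq:carry}
f(z)^q=f(z^q).
\end{equation}
A finite multiset $Z$ of points of $\PP^1(\Kb)$ defines a function $M_Z:P\to\Kb$ by $M_Z(f)=\prod_{z\in Z}f(z)$. Call $Z$ \textit{reduced} if all its multiplicities are less than $q$.

\begin{lem} \label{lem:indep}
Let $T\subset\PP^1(\Kb)$ have at most $2C$ points. The functions $M_Z$, with $Z$ reduced and supported in $T$, are linearly independent over $\Kb$.
\end{lem}

\begin{proof}
Enlarge $T$ so that $|T|=2C$. There are then $q^{2C}=|P|$ multisets $Z$, so it is enough to show that the $M_Z$ span the space of all functions $P\to\Kb$.

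A polynomial over $\Kb$ of degree less than $2C$ is determined by its values on $T$. Thus the maps $\ell_z:f\mapsto f(z)$, $z\in T$, span the $\Kb$-space of all $\F_q$-linear maps $P\to\Kb$. As $P$ is finite, every function on $P$ is a polynomial in the coefficients of $f$, hence a polynomial in the $\ell_z$. Each $\ell_z^q$ is again $\F_q$-linear, so it is a linear combination of the $\ell_w$, $w\in T$. A monomial with an exponent at least $q$ can therefore be rewritten in terms of monomials of smaller total degree. Repeating this leaves only the $M_Z$.
\end{proof}

The next lemma allows us to apply Lemma \ref{lem:indep} to $f(t)^n$, however large $n$ is.

\begin{lem} \label{lem:digits}
Let $n\in\N$. Suppose that the function $f\mapsto f(t)^n$ on $P$ is given by a polynomial over $\Kb$ of total degree at most $C$ in the coefficients of $f$. Then the base-$p$ digits of $n$ have sum at most $C$. In particular, $n$ has at most $C$ nonzero digits in base $q$.
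\end{lem}

\begin{proof}
Write $n=\pi_1+\cdots+\pi_s$, where $\pi_1\le\cdots\le\pi_s$ are powers of $p$, each occurring fewer than $p$ times. Suppose that $s>C$. For $I\subseteq\{0,\ldots,C\}$, put $f_I=\sum_{i\in I}x^i\in P$. Expanding $f_I(t)^n=\prod_{r=1}^s\sum_{i\in I}t^{i\pi_r}$ and using inclusion--exclusion, we get
$$
\sum_I(-1)^{C+1-|I|}f_I(t)^n=\sum_\phi t^{\phi(1)\pi_1+\cdots+\phi(s)\pi_s},
$$
where $\phi$ runs over the surjections $\{1,\ldots,s\}\to\{0,\ldots,C\}$. The left side is zero: a monomial of degree at most $C$ omits the coefficient of some $x^i$ with $0\le i\le C$, so its contributions from $I\not\ni i$ and $I\cup\{i\}$ cancel.

On the right, consider a surjection $\phi$ giving the least exponent. It takes each nonzero value only once, since otherwise we could change one occurrence to $0$. It also has $\phi(r)\ge\phi(r')$ whenever $\pi_r<\pi_{r'}$, since otherwise we could swap the two values. So these surjections form the orbit of $(C,C-1,\ldots,1,0,\ldots,0)$ under the group of permutations of $\{1,\ldots,s\}$ that preserve $r\mapsto\pi_r$. The order of this group is a product of factorials of integers less than $p$, so the size of the orbit is prime to $p$. Hence the right side is nonzero, a contradiction.
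\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $X$ be the split torus with one coordinate $v_f$ for each nonzero $f\in P$, and put $\gamma=(f(t))_f$. Homogenize each $f$ to a binary form of degree $2C-1$. The equations
$$
v_g\prod_{j=1}^m f(y_j)^{c_j}=v_f\prod_{j=1}^m g(y_j)^{c_j}\qquad (f,g\in P\setminus\{0\})
$$
then define a closed subset of $X\times(\PP^1)^m$. Its image $V$ in $X$ is closed, because $(\PP^1)^m$ is projective. Let $n\in q^C\N$. By construction, $\gamma^n\in V(K)$ if and only if there are $y_1,\ldots,y_m\in\PP^1(\Kb)$ and $\lambda\in\Kb$ such that
\begin{equation} \label{eq:test}
\prod_{j=1}^m f(y_j)^{c_j}=\lambda f(t)^n\qquad\text{for all } f\in P.
\end{equation}
(For $f=0$ both sides vanish.) If $n=\sum_j c_jq^{n_j}$ with $n_j\in\N_0$, then \eqref{eq:test} holds with $y_j=t^{q^{n_j}}$ and $\lambda=1$.

Conversely, assume \eqref{eq:test}. Start with the multiset made of $c_j$ copies of $y_j$ for each $j$. As long as some point $z$ occurs at least $q$ times, replace $q$ copies of $z$ by one copy of $z^q$. Each step shrinks the multiset, so after fewer than $C$ steps we reach a reduced multiset $Z$ with at most $C$ elements. For every $j$, it contains a point $y_j^{q^{i_j}}$ with $0\le i_j<C$. Let $Z'$ be the reduced multiset in which $t^{q^e}$ has multiplicity equal to the digit of $q^e$ in the base-$q$ expansion of $n$. By \eqref{eq:carry}, equation \eqref{eq:test} says that
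$$
M_Z=\lambda M_{Z'}.
$$

Lemma \ref{lem:indep} gives $M_Z\ne0$, so $\lambda\ne0$. Thus $f(t)^n=\lambda^{-1}M_Z(f)$ has degree at most $C$ in the coefficients of $f$, and Lemma \ref{lem:digits} shows that $Z'$ has at most $C$ distinct points. Applying Lemma \ref{lem:indep} to the union of the two supports, we obtain $Z=Z'$ and $\lambda=1$.

Since $q^C$ divides $n$, every point of $Z'$ is $t^{q^e}$ for some $e\ge C$. Hence $y_j^{q^{i_j}}=t^{q^{e_j}}$ with $e_j\ge C>i_j$, and so $y_j=t^{q^{n_j}}$ with $n_j=e_j-i_j\in\N_0$. Taking $f=x$ in \eqref{eq:test} gives $n=\sum_j c_jq^{n_j}$.
\end{proof}

\end{document}
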